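\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Lagrangian tori in polydisks, and a quasimorphism]{Lagrangian intersections in polydisks, and the Calabi quasimorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hind and Kerman proved that, for $1/2\le r<1\le s<b/2$, every Hamiltonian image of the product torus $L(r,s)$ in the polydisk $P(1,b)$ meets some torus $L(r,t)$ with $s\le t\le b-s$. We give a shorter proof. If there were no intersection, a fibration of $S^2\times S^2$ by holomorphic spheres would place the image and the family over complementary disks. We measure a disk by the volume above it, corrected by the Calabi quasimorphism of the holonomy around it. The two measurements add up to $b$, but the tori force them to exceed $s$ and $b-s$.
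\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian submanifold confined to a domain of $\RR^{2n}$ may be unable to avoid a set from which it is easily displaced in $\RR^{2n}$. In the plane, such statements come down to adding areas. Write $D(b)$ for the open disk of area $b$, and $L(t)$ for the concentric circle enclosing area $t$.

\begin{theorem}\label{thm:plane}
If $s\le b/2$, then every embedded circle in $D(b)$ enclosing area $s$ meets $\bigcup_{t\in[s,b-s]}L(t)$.
\end{theorem}

To see this, complete $D(b)$ to a sphere of area $b$. If the two sets were disjoint, a simple closed curve would cut the sphere into two disks, one around each set. These disks would have areas greater than $s$ and $b-s$, which is absurd.

The purpose of this paper is to run the same argument in $\RR^4=\CC^2$. Set
\[
L(r,s)=L(r)\times L(s),\qquad P(a,b)=D(a)\times D(b).
\]

\subsection{The intersection theorem}
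We prove the following.

\begin{theorem}\label{thm:main}
Let $1/2\le r<1\le s\le b/2$, and let $\phi$ and $\psi$ be Hamiltonian diffeomorphisms of $\RR^4$. If the sets
\[
K=\phi(L(r,s))\qquad\text{and}\qquad Y=\psi\Bigl(\,\bigcup_{t\in[s,b-s]}L(r,t)\Bigr)
\]
both lie in $P(1,b)$, then $K\cap Y\ne\emptyset$.
\end{theorem}

With $\psi$ the identity, this is the main result of Hind and Kerman \cite[Theorem 1.3]{hk}, who also explain why the bounds on $r$ and the condition $s\ge1$ are needed. Taking $b=2s$, or taking $b$ large, recovers the two consequences from which they compute Hamiltonian shape invariants of toric domains.

\begin{corollary}[\cite{hk}]
Let $1/2\le r<1\le s$.
\begin{enumerate}
\item Any two Hamiltonian images of $L(r,s)$ in $P(1,2s)$ intersect.
\item Any Hamiltonian image of $L(r,s)$ in $D(1)\times\CC$ meets $L(r,t)$ for some $t\ge s$.
\end{enumerate}
\end{corollary}

\subsection{Earlier proofs, and the present one}
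The proof in \cite{hk} builds on the monotone case treated in \cite{hiker}, and has three parts. First, a foliation of the complement of two tori is followed as one torus moves through the family $L(r,t)$. Second, limits of spheres of bidegree $(d,1)$, for large $d$, are classified and deformed into a configuration of nine symplectic surfaces. Third, blow-ups and blow-downs carry both tori into $T^*T^2$, where the nearby Lagrangian theorem of \cite{dgi} and an intersection theorem of Gromov apply.

Hind and Zhang \cite{hz} have since used arguments of this kind to remove the Hamiltonian hypothesis from part (2) of the corollary when $s\ge 2r$. Faisal \cite{fa} has derived the theorem of \cite{hiker} from a capacity estimate. His bound involves the infimum of the positive areas of disks on the torus, which for $L(r,s)$ can be zero.

Here a single neck-stretching, around a thin neighborhood of all of $Y$, replaces the family of foliations. The second and third parts are replaced by a function $\nu$ on disks in the base of a sphere fibration, which plays the role of area in the proof of Theorem \ref{thm:plane}. No curve of high degree appears, and the ambient manifold never changes. In exchange we quote two standard Floer-theoretic facts about the equator of $S^2$, Theorems \ref{thm:ep} and \ref{thm:seidel}. No result of \cite{hk} or \cite{hiker} is assumed.

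\begin{remark}
Several ingredients are borrowed. The compactification to $S^2(2r)\times S^2(b)$ and the area count in Lemma \ref{lem:split} come from \cite{hk}. Lemma \ref{lem:pos} adapts the deformation argument of Hind and Opshtein \cite[Lemma 3.7]{ho}. Lemma \ref{lem:fiber} follows Dimitroglou Rizell, Goodman and Ivrii \cite[Section 5]{dgi}. We prove all three lemmas. The holonomy of a fibration compatible with a torus is studied in \cite{dgi,cs}, and the comparison of curvature with Hamiltonian holonomy goes back to Polterovich \cite{po}.
\end{remark}

\section{The proof of Theorem \ref{thm:main}, granting two propositions}

This section reduces the theorem to Propositions \ref{prop:sep} and \ref{prop:bound}, which are proved in Sections \ref{sec:sep} and \ref{sec:bound}. We fix $r$, $s$ and $b$ as in the theorem and derive a contradiction from the following.

\begin{assumption}\label{ass}
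The subsets $K$ and $Y$ of $P(1,b)$ are disjoint.
\end{assumption}

For $t\ge1$, a \emph{$t$-torus} will mean a Hamiltonian image of $L(r,t)$ that lies in $P(1,b)$.

\medskip
\noindent{\bf Step 1. A fibration.}
Let $(X,\omega)=S^2(2r)\times S^2(b)$ be the product of spheres of areas $2r$ and $b$. Put
\[
S_\infty=\{\infty\}\times S^2(b),\qquad T_\infty=S^2(2r)\times\{\infty\},\qquad F=[T_\infty].
\]
The complement of $S_\infty\cup T_\infty$ is $P(2r,b)$, which contains $P(1,b)$.

Call an almost complex structure on $X$ \emph{admissible} if it is tame and agrees with the standard split structure outside a compact subset of $P(1,b)$. Then $S_\infty$ and $T_\infty$ are holomorphic, so positivity of intersections prevents spheres of class $F$ from bubbling. By Gromov's theorem (\cite{gr}, \cite[Section 9.4]{ms}), exactly one holomorphic sphere of class $F$ passes through each point, and these spheres are the fibers of a smooth bundle
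\[
p\colon X\to S_\infty .
\]
We write $\infty$ for the point $p(T_\infty)$.

\begin{proposition}\label{prop:sep}
Under Assumption \ref{ass}, there is an admissible structure for which $p(K)\cap p(Y)=\emptyset$.
\end{proposition}

\noindent{\bf Step 2. A substitute for area.}
Let $\sigma$ be the area form of $S^2=S^2(2r)$. An \emph{equator} is an embedded circle cutting $S^2$ into two disks of area $r$; fix one, $E$. For a function $H(w,\vartheta)$ on $S^2\times\RR/\ZZ$, let $h_H$ be the time-one map of the vector field defined by $\iota_{V}\sigma=dH(\cdot,\vartheta)$.

\begin{theorem}[Entov--Polterovich \cite{ep}]\label{thm:ep}
There is a homogeneous quasimorphism $\qq$ on the group of area-preserving diffeomorphisms of $S^2$ such that
\[
\zeta(H)=\qq(h_H)+\frac1{2r}\int_{S^2\times\RR/\ZZ}H\,\sigma\wedge d\vartheta
\]
has the following properties.
\begin{enumerate}
\item If $H\le H'$, then $\zeta(H)\le\zeta(H')$.
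\item If $H(w,\vartheta)=c(\vartheta)$ for all $w\in E$, then $\zeta(H)=\int_0^1c\,d\vartheta$.
\end{enumerate}
\end{theorem}

For this formulation see \cite[Theorems 1.13 and 7.6]{cghmss}, applied to the one-component link $E$. Like every homogeneous quasimorphism, $\qq$ is invariant under conjugation and satisfies $\qq(h^{-1})=-\qq(h)$.

The $\omega$-orthogonal complements of the fibers of $p$ form a connection whose parallel transport preserves area. For a smooth closed disk $D\subset S_\infty$, let $h_D$ be the holonomy around the oriented boundary of $D$, which is defined up to conjugation. Set
\[
\nu(D)=\qq(h_D)+\frac1{2r}\int_{p^{-1}(D)}\frac{\omega^2}2 .
\]
If $D'$ is the complementary closed disk, the two holonomies are inverse to each other and the two volumes add up to $2rb$. Hence
\begin{equation}\label{eq:add}
\nu(D)+\nu(D')=b .
\end{equation}

A torus $\Lambda\subset p^{-1}(D)\smallsetminus T_\infty$ is said to \emph{link} $T_\infty$ over $D$ if the map $H_1(\Lambda)\to H_1(p^{-1}(D)\smallsetminus T_\infty)$ is nonzero.

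\begin{proposition}\label{prop:bound}
Let $p$ be the fibration of an admissible structure, and let $\Lambda$ be a $t$-torus with $p(\Lambda)\subset\Int D$. If $\Lambda$ links $T_\infty$ over $D$, then $\nu(D)>b-t$. Otherwise $\nu(D)>t$.
\end{proposition}

\noindent{\bf Step 3. The contradiction.}
Take $p$ from Proposition \ref{prop:sep}. The sets $p(K)$ and $p(Y)$ are disjoint, compact and connected, so there are complementary disks with $p(K)\subset\Int D$ and $p(Y)\subset\Int D'$. Proposition \ref{prop:bound} gives
\[
\nu(D)>\min(s,b-s)=s .
\]
The tori $\psi(L(r,t))$, $s\le t\le b-s$, are isotopic in $p^{-1}(D')\smallsetminus T_\infty$. So either all of them link $T_\infty$ over $D'$ or none does. Apply Proposition \ref{prop:bound} with $t=s$ in the first case, and with $t=b-s$ in the second. Either way $\nu(D')>b-s$. This contradicts \eqref{eq:add} and proves Theorem \ref{thm:main}.

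\section{The proof of Proposition \ref{prop:sep}}\label{sec:sep}

\subsection{Curves in the complement of a torus}
Let $\Lambda=\psi(L(r,t))$ be a $t$-torus, where $\psi$ now denotes any Hamiltonian diffeomorphism. Let $\alpha,\beta\in H_2(X,\Lambda)$ be the classes of disks in $P(2r,b)$ bounded by the two circle factors. They have Maslov index $2$ and areas $r$ and $t$. A class $u$ with $u\cdot T_\infty=0$ has the form $m\alpha+n\beta+jF$, where $j=u\cdot S_\infty$. Its Maslov index is $\mu(u)=2m+2n+4j$. Writing $n=n(u)$, we get
\begin{equation}\label{eq:area}
\omega(u)=\frac r2\,\mu(u)+(t-r)\,n(u).
\end{equation}

Transport the coordinates $x_1=\pi|z_1|^2-r$, $x_2=\pi|z_2|^2-t$ and $\theta_i=\arg(z_i)/2\pi$ by $\psi$. A \emph{neighborhood} of $\Lambda$ will mean a set
\[
N=\{(x_1/a_1)^2+(x_2/a_2)^2\le1\}\subset P(1,b),\qquad 0<a_1<r,\quad 0<a_2<t .
\]
It is the unit codisk bundle of a flat metric. The substitution
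\[
(x_1,x_2)=e^\tau(a_1\cos\xi,\,a_2\sin\xi),\qquad \tau\le0,
\]
identifies $N\smallsetminus\Lambda$ with the negative half of the symplectization of $\partial N$. The closed Reeb orbits form one circle family for each nonzero class in $H_1(\Lambda)$, and the period depends only on the class.

Suppose one or two such tori are given, with disjoint neighborhoods. A tame structure $J$ on their complement is \emph{adapted} if it is cylindrical on each $N\smallsetminus\Lambda$ and standard outside a compact subset of $P(1,b)$. A \emph{curve} is a nonconstant, connected, finite energy $J$-holomorphic curve of genus zero. It compactifies to a surface with boundary on the tori, which has positive area and even Maslov index. We use positivity of intersections freely, together with three standard facts.

\begin{itemize}
\item[(F1)] \emph{Compactness} \cite{behwz,cm,ab}. Stretching the neck along each $\partial N$ gives admissible structures $J_k$, equal to $J$ outside the neighborhoods. Any given compact subset of $\Int N$ can be placed below the neck. A sequence of $J_k$-holomorphic spheres, or disks with boundary on $\Lambda$, of bounded area subconverges to a building of genus zero. Its top level consists of curves, whose classes add up to the original class relative to the tori, and its lower levels project into the tori. The same holds for curves of bounded area in a compact family of adapted structures.

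\item[(F2)] \emph{Genericity}. A curve $u$ with $e$ ends has index $e-2+\mu(u)$. With its asymptotic orbits held fixed, the index is $\mu(u)-2$; see \cite{dgi,ho}. Let $Z(u)$ count the zeros of $du$ with multiplicity. Among simple curves, the condition $Z(u)=Z$ has codimension at least $2Z$ (\cite[Appendix A]{we2}, \cite{oz,ze}; as in \cite{ho}, the argument is local and applies to punctured curves). So a simple curve becomes immersed after a small perturbation of the curve and of $J$. Moreover, its index is at least $2Z(u)$ for generic $J$, and at least $2Z(u)-1$ along a generic path. For curves with ends it suffices to perturb $J$ just outside the neighborhoods, since no curve is contained in one of them.

\item[(F3)] \emph{Automatic transversality} \cite[Theorem 1]{we}. A curve with fixed asymptotic orbits is regular if $\mu(u)-2\ge2Z(u)$. This is Wendl's condition $\operatorname{ind}>c_N+Z$: every fixed end is odd, so $2c_N=\operatorname{ind}-2$.
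\end{itemize}

An adapted structure is split on $C\times S^2(b)$, for some disk $C$ around $\infty$ of area greater than $2r-1$. A curve with ends that meets $S_\infty$ projects onto $C$. Therefore
\begin{equation}\label{eq:cap}
u\cdot S_\infty>0\quad\Longrightarrow\quad\omega(u)>2r-1\ge 2r-t .
\end{equation}

\subsection{A positivity lemma}
Apart from the values of $\omega$ and $\mu$, the Hamiltonian isotopy class of $\Lambda$ enters the proof only through the next statement.

\begin{lemma}\label{lem:pos}
Let $J$ be adapted. If a curve $u$ misses $S_\infty\cup T_\infty$ and has all its ends on one $t$-torus, then $n(u)\ge0$.
\end{lemma}

\begin{proof}
Pull back by $\psi$ and modify $J$ away from $u$ and $N$. We may then assume that $\Lambda=L(r,t)$ and that $J\in\mathcal J$. Here $\mathcal J$ is the connected space of tame structures on $\CC^2\smallsetminus\Lambda$ that equal the given one on $N$ and are standard at infinity. By convexity at infinity, (F1) still applies.

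Call a curve \emph{bad} if $n<0$. By \eqref{eq:area}, bad curves have $\mu\ge2$. If $J_0\in\mathcal J$ makes the line $\{z_2=0\}$ holomorphic, then $J_0$ has no bad curves, because $n$ is the intersection number with this line.

Suppose bad curves exist, and let $a$ be the infimum of their areas over all of $\mathcal J$. By Stokes' theorem in $N$, every curve has area at least $\delta$, the least period of a Reeb orbit. Call a bad curve \emph{small} if its area is less than $a+\delta$. A small curve is simple, since a curve that it covered multiply would be bad and of area less than $a$. Choose $J_1\in\mathcal J$ and a small $J_1$-curve $u$ with as few ends as possible. By (F2) we may take $u$ to be immersed, and by (F3) it is then regular with its orbits fixed.

Join $J_0$ to $J_1$ by a generic path $J_\kappa$. Let $I$ be the set of $\kappa$ for which some $J_\kappa$-curve has the same asymptotic orbits as $u$. All such curves are small.

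The set $I$ is closed. Indeed, consider a limit building. One of its top level curves $v$ is bad, so has area at least $a$, and this leaves no room for a second top level curve. Below each end of $v$ hangs a connected piece of the building, and these pieces are distinct because the genus is zero. Each contains one of the original ends, since no Reeb orbit is null-homologous in $\Lambda$. By the choice of $u$, each contains exactly one. It therefore joins two orbits of the same class and period, so it is trivial. Thus $v$ has the same orbits as $u$.

Let $\kappa_0=\min I$. Then $\kappa_0>0$, and $\kappa_0<1$ because $u$ is regular. A curve $v$ at $\kappa_0$ satisfies $\mu(v)-2\ge2Z(v)-1$ by (F2), and hence $\mu(v)-2\ge2Z(v)$ by parity. By (F3) it is regular, so it persists for $\kappa<\kappa_0$. This is a contradiction.
\end{proof}

\subsection{How a fiber can break}

\begin{definition}
A \emph{splitting} is a finite collection of curves, at least one of which has an end, that can be joined at nodes and by surfaces mapped into the tori to form a sphere of class $F$.
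\end{definition}

\begin{lemma}\label{lem:split}
For generic adapted $J$, every splitting consists of two planes. They are asymptotic to the same torus and have classes $\alpha$ and $F-\alpha$.
\end{lemma}

\begin{proof}
The curves have total area $2r$ and total Maslov index $4$. Their intersection numbers with $T_\infty$ are nonnegative and sum to zero, so they all vanish. No node separates two of the curves, since each side would represent a positive multiple of $F$. Hence every curve has an end, all of them miss $T_\infty$, and exactly one meets $S_\infty$.

Every curve covers a simple curve with no more ends. So (F2) shows that planes have $\mu\ge2$ and cylinders have $\mu\ge0$. By Lemma \ref{lem:pos} and \eqref{eq:area}, a plane missing $S_\infty$ has area at least $r$. There is at most one such plane, because the curve meeting $S_\infty$ also has positive area.

The curves and the joining surfaces are the vertices of a tree. A joining surface is not a leaf, since no Reeb orbit is null-homologous in its torus. So the leaves are planes and there are exactly two of them, $u_0$ missing $S_\infty$ and $u_\infty$ meeting it. The tree is then a path, and any other curve is a cylinder. Adding Maslov indices gives $\mu(u_0)=\mu(u_\infty)=2$.

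Now \eqref{eq:area} and \eqref{eq:cap} give $r+(t-r)n(u_\infty)>r-(t-r)$, where $t$ refers to the torus on which $u_\infty$ ends. So $n(u_\infty)\ge0$, and $u_\infty$ also has area at least $r$. Consequently there are no cylinders, and both planes end on the same torus and have $n=0$. This determines their classes.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:sep}}
The set $Y$ contains the $(b/2)$-torus $\Lambda=\psi(L(r,b/2))$. In the coordinates around $\Lambda$,
\[
Y=\{x_1=0,\ |x_2|\le b/2-s\}.
\]
Take $a_1$ small and $a_2$ slightly larger than $b/2-s$. The resulting neighborhood of $\Lambda$ contains $Y$ in its interior, and by Assumption \ref{ass} it is disjoint from a small neighborhood of $K$.

Choose a generic $J$ adapted to $K$ and $\Lambda$, and stretch the neck with $K$ and $Y$ below it. Suppose that for every $k$ some $J_k$-holomorphic fiber meets both $K$ and $Y$. The top level of a limit of these fibers is a splitting with ends on both tori, contrary to Lemma \ref{lem:split}. So some $J_k$ has the required property.

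\section{The proof of Proposition \ref{prop:bound}}\label{sec:bound}

We first change the fibration so that $\Lambda$ lies over a circle. We then show that $\nu$ is strictly monotone, and compute it on the disks bounded by this circle.

\subsection{Fibering the torus}

\begin{definition}
A $t$-torus $\Lambda$ is \emph{fibered} by $p$ if it is a circle bundle over an embedded circle $\gamma=p(\Lambda)$, and cuts each fiber over $\gamma$ into two disks of classes $\alpha$ and $F-\alpha$.
\end{definition}

In particular, $\Lambda$ then meets each of these fibers in an equator.

\begin{lemma}\label{lem:fiber}
In the setting of Proposition \ref{prop:bound}, the admissible structure can be changed on a compact subset of $p^{-1}(\Int D)$ so that $\Lambda$ is fibered by the new fibration.
\end{lemma}

\begin{proof}
Take a small neighborhood $N$ of $\Lambda$, and change the structure near $N$ to a generic adapted $J$. Let $\MM_0$ and $\MM_\infty$ be the moduli spaces of planes of classes $\alpha$ and $F-\alpha$. Each such plane is asymptotic to a simple orbit over one of the geodesics $\{\theta_2=\vartheta\}\subset\Lambda$. This defines maps $\vartheta\colon\MM_0,\MM_\infty\to\RR/\ZZ$.

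\smallskip
\noindent\emph{The maps $\vartheta$ are finite coverings.}
Applying Lemma \ref{lem:split} to a limit of fibers through a point of $\Lambda$ shows that both spaces are nonempty. A limit of planes from one space forms a splitting together with any plane from the other. So its top level is a single plane, its lower levels are trivial cylinders, and both spaces are compact. The planes are simple of index $1$, hence immersed by (F2). By (F3) they are regular with their orbits fixed, so the maps $\vartheta$ are local diffeomorphisms.

\smallskip
\noindent\emph{The planes sweep out an embedded hypersurface.}
Two planes over the same geodesic, one from each space, close up to a sphere of class $F$. Two such spheres over different geodesics can meet only away from $\Lambda$, where intersections count positively. Since $F\cdot F=0$, planes over different geodesics are disjoint.

An intersection of distinct planes over the same geodesic, or a double point of one plane, would persist when one branch is moved to a nearby value of $\vartheta$. So neither occurs. Finally, the normal component of the $\vartheta$-derivative of a plane is a nontrivial solution of a linear Cauchy--Riemann equation. Any zero would be isolated of positive index, and would make the plane meet its neighbors. So there are no zeros.

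\smallskip
\noindent\emph{Closing up the hypersurface.}
The planes converge exponentially to their orbits and vary smoothly in exponentially weighted Sobolev spaces \cite{hwz,we}. Hence, for $\tau\ll0$, each plane $u$ is a graph
\[
\theta_2=\vartheta(u)+f(u,\tau,\theta_1),\qquad \xi=\xi_0+g(u,\tau,\theta_1).
\]
Here $\xi_0=\pi$ on $\MM_0$ and $\xi_0=0$ on $\MM_\infty$. The functions $f$, $g$ and their first derivatives tend to zero uniformly as $\tau\to-\infty$.

Keep one component of each moduli space. For fixed $(\tau,\theta_1)$, a component traces an embedded closed curve in the annulus $\{(\theta_2,\xi):|\xi-\xi_0|<1\}$. Such a curve winds at most once, so $\vartheta$ is a diffeomorphism on the component.

Multiply $f$ and $g$ by $\chi(\tau-\tau_1)$, where $\chi$ is a cutoff function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $\tau_1\ll0$ the new surfaces are symplectic, since they are $C^1$-close to trivial cylinders and translation in $\tau$ only rescales $\omega$. The families remain embedded, since $\vartheta\mapsto\vartheta+\chi f$ is a diffeomorphism. Near $\Lambda$, the two surfaces over $\vartheta$ are now the two halves of the annulus $\{x_2=0,\ \theta_2=\vartheta\}$. They therefore close up smoothly to an embedded circle family of symplectic spheres of class $F$, which $\Lambda$ cuts in the required way.

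On $\Lambda\cup\{\tau\le\tau_1\}$, replace $J$ by a tame structure that preserves the tangent planes of these spheres and matches $J$ along the boundary. The result is admissible, and the spheres are among its fibers.
\end{proof}

\subsection{Monotonicity}
Identify $p^{-1}(D)$ with $S^2\times D$ so that $\omega$ restricts to $\sigma$ on each fiber. Since $H^1(S^2)=0$, we can write $\omega=\sigma+d\eta$ with $\eta$ vanishing on the fibers. Over $\partial D=\RR/\ZZ$ we then have $\eta=H\,d\vartheta$ for a function $H$. The kernel of $\sigma+dH\wedge d\vartheta$ is spanned by $\partial_\vartheta+V$, where $\iota_V\sigma=dH(\cdot,\vartheta)$. So $h_D=h_H$. By Stokes' theorem, the volume of $p^{-1}(D)$ is $\int H\,\sigma\wedge d\vartheta$. Hence, for any such identification,
\begin{equation}\label{eq:zeta}
\nu(D)=\zeta(H).
\end{equation}

\begin{lemma}\label{lem:mono}
If $D_1\subset\Int D$, then $\nu(D_1)<\nu(D)$.
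\end{lemma}

\begin{proof}
Choose polar coordinates with $D=\{\rho\le1\}$ and $D_1=\{\rho\le1/2\}$, and trivialize by parallel transport along rays. Then $\partial_\rho$ is $\omega$-orthogonal to the fibers, so $\iota_{\partial_\rho}\omega=G\,d\vartheta$ for a function $G$. It is positive for $\rho>0$, because $\omega^2/2=G\,\sigma\wedge d\rho\wedge d\vartheta$. Integrating along rays gives $\omega=\sigma+d(H_\rho\,d\vartheta)$, with $\partial_\rho H_\rho=G$. So $H_1\ge H_{1/2}+\epsilon$ for some $\epsilon>0$. By Theorem \ref{thm:ep}(1),
\[
\zeta(H_1)\ge\zeta(H_{1/2}+\epsilon)=\zeta(H_{1/2})+\epsilon .
\]
Now apply \eqref{eq:zeta} to both disks.
\end{proof}

\subsection{The disk enclosed by a fibered torus}
Theorem \ref{thm:ep} will determine $\nu$ on this disk up to a choice between two values. To exclude the wrong one we use the following count.

\begin{theorem}[\cite{as,hl}; see also {\cite[Section 3]{hy}}]\label{thm:seidel}
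Let $\sigma+d\eta$ be a symplectic form on $S^2\times D$ as above, for which $E\times\partial D$ is Lagrangian. Take a generic tame structure making the projection to $D$ holomorphic. Then an odd number of holomorphic sections with boundary on $E\times\partial D$ and Maslov index $2$ pass through a generic point of $E\times\partial D$.
\end{theorem}

This says that the relative Seidel element of the constant path is the unit. The parity does not depend on the data, because along a generic path the only bubbles are hemispheres, which cancel in pairs. For split data the sections in question are the constant ones.

\begin{lemma}\label{lem:value}
Suppose a $t$-torus $\Lambda$ is fibered by the fibration $p$ of an admissible structure. Let $D_0$ be the disk bounded by $p(\Lambda)$ that does not contain $\infty$. Then $\nu(D_0)=t$.
\end{lemma}

\begin{proof}
By the theorems of Smale and Moser, the area-preserving diffeomorphisms of $S^2$ act transitively on oriented equators, and the group and a stabilizer retract onto $SO(3)$ and $SO(2)$. So the space of oriented equators is simply connected, and a contraction of a loop in it lifts to the group. We can therefore identify $p^{-1}(D_0)$ with $S^2\times D_0$ so that $\Lambda=E\times\partial D_0$.

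Since $\Lambda$ is Lagrangian, the boundary Hamiltonian $H$ is a function of $\vartheta$ alone along $E$. Let $\Delta=\{w\}\times D_0$, with $w\in E$. By \eqref{eq:zeta}, Theorem \ref{thm:ep}(2) and Stokes' theorem,
\[
\nu(D_0)=\int_0^1H(w,\vartheta)\,d\vartheta=\omega(\Delta).
\]
The disk $\Delta$ has Maslov index $2$ and misses $T_\infty$. Its boundary and that of $\alpha$ form a basis of $H_1(\Lambda)$, so $n(\Delta)=\pm1$. If $n(\Delta)=1$, then \eqref{eq:area} gives $\omega(\Delta)=t$, as claimed.

Suppose instead that $n(\Delta)=-1$, so that $\omega(\Delta)=2r-t<r$. Let $T_0$ be a fiber over an interior point of $D_0$. The classes with $u\cdot T_\infty=0$ are generated by $\alpha$, $F$ and $\Delta$, so they satisfy $n(u)=-u\cdot T_0$. For a tame structure making $T_0$ and $T_\infty$ holomorphic, consider the holomorphic disks $u$ with boundary on $\Lambda$ and
\begin{equation}\label{eq:disk}
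\mu(u)=2,\qquad u\cdot T_0=1,\qquad u\cdot T_\infty=0 .
\end{equation}
They have area $2r-t$.

We claim that such a disk exists for every such structure. There is no bubbling: in a limit, all components but one have zero intersection with $T_0$ and $T_\infty$, so by \eqref{eq:area} they are constant or have area at least $r>2r-t$. The disks are also somewhere injective, since they meet $T_0$ once. Hence the parity of the number of disks through a generic point of $\Lambda$ is the same for all regular structures, including any that has no such disks. When $p$ is holomorphic, the disks \eqref{eq:disk} are the sections over $D_0$ of Maslov index $2$. By Theorem \ref{thm:seidel} the parity is odd, which proves the claim.

Now take a neighborhood $N$ of $\Lambda$ disjoint from $T_0$, make the given admissible structure adapted by a change near $N$, and stretch the neck. By the claim and (F1), we obtain curves with total area $2r-t$, total $n$ equal to $-1$, and total intersection zero with $T_\infty$. None of them is closed, since closed curves have area at least $\min(2r,b)>2r-t$. So they all miss $T_\infty$, and by \eqref{eq:cap} they all miss $S_\infty$. One of them has $n<0$, which contradicts Lemma \ref{lem:pos}.
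\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:bound}}
The change in Lemma \ref{lem:fiber} does not affect the fibers over the complement of $\Int D$. It therefore preserves $p^{-1}(D)$, the holonomy $h_D$, the number $\nu(D)$ and the linking condition. So we may assume that $\Lambda$ is fibered over a circle, which bounds a disk $D_1\subset\Int D$.

The torus links $T_\infty$ over $D$ exactly when $\infty\in D_1$. In that case Lemma \ref{lem:value} and \eqref{eq:add} give $\nu(D_1)=b-t$. Otherwise Lemma \ref{lem:value} gives $\nu(D_1)=t$. Since $\nu(D)>\nu(D_1)$ by Lemma \ref{lem:mono}, the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{ab} C. Abbas, \emph{An introduction to compactness results in symplectic field theory}, Springer, 2014.

\bibitem{as} M. Akveld and D. Salamon, Loops of Lagrangian submanifolds and pseudoholomorphic discs, \emph{Geom. Funct. Anal.} 11 (2001).

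\bibitem{behwz} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, Compactness results in symplectic field theory, \emph{Geom. Topol.} 7 (2003).

\bibitem{cm} K. Cieliebak and K. Mohnke, Compactness for punctured holomorphic curves, \emph{J. Symplectic Geom.} 3 (2005).

\bibitem{cs} K. Cieliebak and M. Schwingenheuer, Hamiltonian unknottedness of certain monotone Lagrangian tori in $S^2\times S^2$, \emph{Pacific J. Math.} 299 (2019).

\bibitem{cghmss} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini and I. Smith, Quantitative Heegaard Floer cohomology and the Calabi invariant, \emph{Forum Math. Pi} 10 (2022).

\bibitem{dgi} G. Dimitroglou Rizell, E. Goodman and A. Ivrii, Lagrangian isotopy of tori in $S^2\times S^2$ and $\CC P^2$, \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem{ep} M. Entov and L. Polterovich, Calabi quasimorphism and quantum homology, \emph{Int. Math. Res. Not.} 2003, no. 30.

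\bibitem{fa} S. Faisal, Packing integral Lagrangian tori, arXiv:2612.00357.

\bibitem{gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} 82 (1985).

\bibitem{hiker} R. Hind and E. Kerman, Packing Lagrangian tori, \emph{Geom. Topol.} 28 (2024).

\bibitem{hk} R. Hind and E. Kerman, New constraints on Lagrangian embeddings, and the shape invariant, arXiv:2602.10291.

\bibitem{ho} R. Hind and E. Opshtein, Squeezing Lagrangian tori in dimension 4, \emph{Comment. Math. Helv.} 95 (2020).

\bibitem{hz} R. Hind and J. Zhang, The shape invariant and Banach--Mazur geometry, arXiv:2611.40449.

\bibitem{hwz} H. Hofer, K. Wysocki and E. Zehnder, Properties of pseudoholomorphic curves in symplectisations IV: asymptotics with degeneracies, in \emph{Contact and symplectic geometry}, Cambridge Univ. Press, 1996.

\bibitem{hl} S. Hu and F. Lalonde, A relative Seidel morphism and the Albers map, \emph{Trans. Amer. Math. Soc.} 362 (2010).

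\bibitem{hy} C. Hyvrier, Lagrangian circle actions, \emph{Algebr. Geom. Topol.} 16 (2016).

\bibitem{ms} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{oz} Y.-G. Oh and K. Zhu, Embedding property of $J$-holomorphic curves in Calabi--Yau manifolds for generic $J$, \emph{Asian J. Math.} 13 (2009).

\bibitem{po} L. Polterovich, Gromov's K-area and symplectic rigidity, \emph{Geom. Funct. Anal.} 6 (1996).

\bibitem{we} C. Wendl, Automatic transversality and orbifolds of punctured holomorphic curves in dimension four, \emph{Comment. Math. Helv.} 85 (2010).

\bibitem{we2} C. Wendl, Transversality and super-rigidity for multiply covered holomorphic curves, \emph{Ann. of Math.} 197 (2023).

\bibitem{ze} K. Zehmisch, Holomorphic jets in symplectic manifolds, \emph{J. Fixed Point Theory Appl.} 17 (2015).

\end{thebibliography}

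\end{document}
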